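\documentclass[12pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[left=80pt,right=80pt,top=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mK}{\mathcal K}
\newcommand{\mU}{\mathcal U}
\newcommand{\Q}{Q_\hbar^\infty}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Trig}{Trig}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
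\newtheorem{exam}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\begin{document}

\title{Strict deformation quantization of\\ non-abelian lattice gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every compact Lie group $G$ and in every dimension, we construct classical and quantum field C*-algebras on the continuum limit of Hamiltonian lattice gauge theory, and join them by a strict deformation quantization. For $G=U(1)^n$ the result contains a theorem of van Nuland, who left the non-abelian case open. Exponentials of the electric field cannot serve as observables in that case. We replace them by matrix-valued exponentials, modelled on the parallel transports of the connections $A+tE$, which have an exact star product and can be quantized compatibly with all lattice refinements. Rieffel's condition is obtained in a sharp quantitative form: the norm of a quantized observable is a Lipschitz function of $\hbar\in\R$. The quantization map intertwines gauge transformations and the electric time evolutions. In at least two spatial dimensions, it remains a strict deformation quantization after the Gauss law is imposed.
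\end{abstract}

\section{Introduction}

A strict deformation quantization \cite{Landsman,Rieffel} links a commutative C*-algebra of classical observables to a family of noncommutative ones. It asks that the classical product, Poisson bracket and norm be recovered in operator norm as $\hbar\to0$. For a gauge theory with compact structure group $G$, a natural point of departure is the lattice formulation of Kogut and Susskind \cite{KS}, where each edge carries the phase space $T^*G$ and the Hilbert space $L^2(G)$. The Hilbert spaces of all lattices fit together into that of Ashtekar and Lewandowski \cite{AL}. The problem is to carry the observables and the quantization map along to the same limit.

Several parts of this problem are understood. Weyl quantization on a single lattice is covered by \cite{Landsman}, and its behaviour under refinement is studied in \cite{ST}. Limits of quantum C*-algebras for general compact groups are constructed in \cite{ASS,BS}, and dynamics on an infinite lattice of fixed spacing in \cite{GR}. There are also general existence theorems for strict quantizations \cite{CT,Li}, but these do not ask for a multiplicatively closed image and do not concern the Hilbert space of the gauge theory. The work closest to ours is that of van Nuland \cite{vN}, who obtained a strict deformation quantization of the continuum limit when $G$ is a torus. He listed non-abelian groups, reduction and the full dynamics as the next steps \cite[Section 4]{vN}. To our knowledge, his theorem has not been extended to any non-abelian Lie group of positive dimension.

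This paper extends it to all compact Lie groups (Theorem \ref{thm:main}) and carries out the reduction (Theorem \ref{thm:reduction}). The formula proposed in \cite{vN} for the non-abelian case cannot be used, because it violates von Neumann's condition (Remark \ref{rem:nogo}). Our observables are instead built from the matrices
\[
\exp\big(d(\beta(p)+M)\big)\,\pi(q),\qquad (q,p)\in T^*G,
\]
where $d$ is the length of an edge, $\pi$ is a representation of $G$, and $\beta$ and $M$ are equivariant. The basic example is the parallel transport of the connection $A+tE$, where $E$ is the electric field. Products, Poisson brackets and operator products of such matrices can all be computed in closed form. When $G$ is a torus, the one-dimensional representations give back the observables and the quantization map of \cite{vN}.

The analytic part of the paper is a single inequality, which compares the norms at any two values of Planck's constant, zero included. It says that passing from $\hbar$ to $\hbar'$ is contractive once the observable has been smoothed by a heat flow for a time proportional to $|\hbar-\hbar'|$. From it we deduce that the quantization map is well defined and injective, and that the norm is Lipschitz in $\hbar$. For a torus this sharpens the continuity proved in \cite{vN}.

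Some of the ingredients have precedents. The parallel transport of the complex connection $A+iE$ is central to the treatment of Yang--Mills theory on a circle by Driver and Hall \cite{DH}. Path-ordered matrix exponentials with insertions also describe continuous matrix product states \cite{VC}. The idea of comparing two deformation parameters through an auxiliary oscillator and a heat kernel goes back to Bellissard's proof of the Lipschitz continuity of gap edges for Harper-like operators \cite{Bellissard}; see \cite{KNW} for related positivity results. On a non-abelian group our version of this comparison is only approximate. We make it exact by refining the lattice, in the manner of Chernoff's product formula \cite{Chernoff} and of repeated interaction limits \cite{AP}.

In Section \ref{sec:algebras} we build the classical and quantum algebras and study their time evolution. Section \ref{sec:sdq} contains the main theorem and its proof. Section \ref{sec:reduction} treats the Gauss law, and Section \ref{sec:outlook} describes what is left open.

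\paragraph{Notation}
Throughout, $G$ is a compact Lie group of dimension $n\geq1$, not necessarily connected, with normalized Haar measure. Its Lie algebra $\g$ carries an $\Ad$-invariant inner product and an orthonormal basis $T_1,\dots,T_n$. We put $\nabla_a\psi(q):=\frac{d}{dt}\psi(e^{tT_a}q)|_{t=0}$, so that $[\nabla_a,\nabla_b]=-\sum_c f_{abc}\nabla_c$ with $f_{abc}:=\ip{[T_a,T_b]}{T_c}$ totally antisymmetric. For $n$-tuples of operators we write $x\cdot y:=\sum_a x_ay_a$. An operator on one factor of a tensor product is identified with its ampliation. The span of the matrix coefficients of finite-dimensional representations is $\Trig(G)$, and $\norm{\cdot}_1$ is the trace norm.

\section{Edge matrices and limit C*-algebras}\label{sec:algebras}

\paragraph{Lattices}
We use the lattices of \cite{vN}. An \emph{edge} $e=(x,y)$ is a straight segment in $\R^D$, oriented so that $x<y$ lexicographically, and $d_e$ is its length. A \emph{lattice} is a finite set of edges with pairwise disjoint interiors. We write $l\leq m$ if every edge $e\in l$ is a concatenation $e_1\cdots e_r$ of edges of $m$. This makes the lattices a directed set, and $m$ arises from $l$ by repeatedly cutting an edge in two and adding edges. Cutting every edge of $l$ into $R$ equal parts gives a lattice $l^R$.

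For $l\leq m$ define $\gamma_{lm}:G^m\to G^l$ by $\gamma_{lm}(q)_e:=q_{e_1}\cdots q_{e_r}$. These maps are surjective submersions and preserve Haar measure. Their inverse limit is denoted $G^\infty$. By compactness, the projections $G^\infty\to G^m$, $q\mapsto q^m$, are surjective.

\subsection{The finite and continuum classical systems}

\paragraph{The continuum phase space}
We identify $(q,p)\in G\times\g$ with the covector at $q$ that takes the value $\ip{p}{\xi}$ on the curve $e^{t\xi}q$. With the sign convention of \cite{Landsman,vN}, the Poisson bracket on $T^*G$ is
\begin{equation}\label{eq:bracket}
\{f,g\}=\sum_a\big(\partial_{p_a}f\,\nabla_ag-\nabla_af\,\partial_{p_a}g\big)-\sum_{a,b}\ip{p}{[T_a,T_b]}\,\partial_{p_a}f\,\partial_{p_b}g .
\end{equation}
The phase space of a lattice $m$ is $X^m:=T^*G^m$. The continuum phase space is the cotangent bundle of $G^\infty$, by which we mean the set
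\[
X^\infty:=\Big\{(q,p):\ q\in G^\infty,\ p\in\varinjlim_m T^*_{q^m}G^m\Big\},
\]
where covectors are pulled back along the maps $\gamma_{lm}$. We say that $x=(q,p)$ \emph{lives on} $m$ if $p$ comes from $T^*_{q^m}G^m$. In that case $x$ has coordinates $x^m\in X^m$. Every point lives on all sufficiently fine lattices, and every point of $X^m$ is of the form $x^m$. An added edge carries momentum $0$. If an edge with coordinates $(q,p)$ is cut in two, then $q=q_1q_2$ and the new momenta are
\begin{equation}\label{eq:momenta}
p_1=p,\qquad p_2=\Ad_{q_1}^{-1}p .
\end{equation}

\begin{rema}\label{rem:nogo}
In \cite[Section 4]{vN} it is proposed to quantize $e^{i\ip{\xi}{p}}$ as the left translation by $e^{\hbar\xi}$. Suppose $[\xi,\eta]\neq0$. Then $e^{\hbar\eta}e^{\hbar\xi}\neq e^{\hbar(\xi+\eta)}$ for all small $\hbar\neq0$. Two different translations of $L^2(G)$ are at norm distance at least $\sqrt2$, as one sees on a function with small support. Hence von Neumann's condition fails. Correspondingly, the bracket of the two exponentials is the unbounded function $\ip{p}{[\xi,\eta]}e^{i\ip{\xi+\eta}{p}}$.
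\end{rema}

\paragraph{Symbols}
The cure is to let $\xi$ take values in matrices and to require equivariance.

\begin{defi}
Let $\pi$ be a unitary representation of $G$ on a finite-dimensional space $V$, with derivative $\alpha:\g\to\End V$. An \emph{edge datum} over $\pi$ is a pair $\omega=(\beta,M)$, where $\beta$ is a real-linear map from $\g$ to the skew-Hermitian operators on $V$, $M\in\End V$, and
\[
\pi(g)\beta(\xi)\pi(g)^{-1}=\beta(\Ad_g\xi),\qquad \pi(g)M\pi(g)^{-1}=M\qquad(g\in G,\ \xi\in\g).
\]
The edge data over $\pi$ form a finite-dimensional real vector space $\Omega(\pi)$. We put $\alpha_a:=\alpha(T_a)$ and $\beta_a:=\beta(T_a)$.
\end{defi}

Differentiating the equivariance gives $[\alpha(\xi),\beta(\eta)]=\beta([\xi,\eta])$. In particular $\beta\cdot\alpha=\alpha\cdot\beta$, so this operator is Hermitian. It commutes with $\pi(G)$, and so do $\alpha\cdot\alpha$ and $\beta\cdot\beta$. The \emph{classical edge matrix} of length $d>0$ is the function
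\[
Z_0(d,\omega):T^*G\to\End V,\qquad Z_0(d,\omega)(q,p):=e^{d(\beta(p)+M)}\pi(q).
\]
Its norm is at most $e^{d\norm M}$. Equivariance shows that, in the situation of \eqref{eq:momenta},
\begin{equation}\label{eq:classical-sub}
Z_0(d_1,\omega)(q_1,p_1)\;Z_0(d_2,\omega)(q_2,p_2)=Z_0(d_1+d_2,\omega)(q,p).
\end{equation}

\begin{defi}
A \emph{symbol} on a lattice $l$ is a finite formal sum $F$ of triples $(\pi,C,\mu)$. Here $\pi=(\pi_e)_{e\in l}$ is a family of unitary representations on finite-dimensional spaces $V_e$, $C$ is an operator on $V:=\bigotimes_eV_e$, and $\mu$ is a compactly supported complex Borel measure on $\prod_e\Omega(\pi_e)$.
\end{defi}

All operations on symbols are extended additively, so we write formulas for a single triple. For $m\geq l$ and $\omega=(\omega_e)_{e\in l}$, put
\begin{equation}\label{eq:Fm}
Z_0^m(\omega):=\bigotimes_{e\in l}Z_0^{(e_1)}(d_{e_1},\omega_e)\cdots Z_0^{(e_r)}(d_{e_r},\omega_e),\qquad
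F_0^m:=\int\tr_V\big(C\,Z_0^m(\omega)\big)\,d\mu(\omega),
\end{equation}
where $e=e_1\cdots e_r$ in $m$, and a superscript indicates the edge whose variables are used. The function $F_0^m$ on $X^m$ is smooth and is bounded by
\begin{equation}\label{eq:b}
b(F):=\norm C_1\int e^{\sum_{e\in l}d_e\norm{M_e}}\,d|\mu|(\omega).
\end{equation}
By \eqref{eq:classical-sub}, the number $F_0(x):=F_0^m(x^m)$ is the same for all $m\geq l$ on which $x$ lives. This defines a function $F_0$ on $X^\infty$. It determines every $F_0^m$, and $\norm{F_0}=\sup_m\norm{F_0^m}$ in the supremum norm.

A symbol on $l$ can be rewritten as a symbol on any $l'\geq l$. Give each edge of $l'$ the datum of the edge of $l$ containing it, and give the remaining edges the trivial representation and the zero datum. The trace in \eqref{eq:Fm} is multilinear in the matrices belonging to the edges of $l'$, so it is the trace of their tensor product against a suitable operator $C'$. We may therefore assume that any finitely many symbols are given on one and the same lattice, as fine as we like. We define
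\[
\A_0^\infty:=\{F_0:\ F\text{ is a symbol on some lattice}\}.
\]

\paragraph{Product and Poisson bracket}
For $\omega\in\Omega(\pi)$, $\omega'\in\Omega(\pi')$ and $z\in\C$, define an edge datum over $\pi\otimes\pi'$ by
\begin{equation}\label{eq:star}
\omega\star_z\omega':=\Big(\beta+\beta',\ M+M'+\frac{iz}{2}\Sigma\Big),\qquad \Sigma:=\alpha\cdot\beta'-\beta\cdot\alpha'.
\end{equation}
For symbols $F=(\pi,C,\mu)$ and $F'=(\pi',C',\mu')$ on $l$, let $F\star_zF'$ consist of the representations $\pi_e\otimes\pi_e'$, the operator $C\otimes C'$, and the image of $\mu\times\mu'$ under edgewise application of $\star_z$. Clearly $(F\star_0F')_0=F_0F_0'$.

\begin{lem}\label{lem:bracket}
For symbols $F,F'$ on $l$ and every $m\geq l$,
\[
\{F_0^m,F_0'^m\}=2i\,\frac{d}{dz}(F\star_zF')_0^m\Big|_{z=0}.
\]
\end{lem}
\begin{proof}
We may differentiate under the integrals, and both sides obey the Leibniz rule over the edges of $m$. It therefore suffices to treat two edge matrices $Z=Z_0(d,\omega)$ and $Z'=Z_0(d,\omega')$, acting on the two factors of $V\otimes V'$. Put
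\[
Y(s):=e^{s(\beta(p)+M)},\quad A_a(s):=Y(s)\alpha_aY(s)^{-1},\quad B_a(s):=\int_0^sY(t)\beta_aY(t)^{-1}dt,
\]
and similarly for $\omega'$. Then $\nabla_aZ=A_a(d)Z$ and $\partial_{p_a}Z=B_a(d)Z$. Write $\theta_{ab}:=\ip{p}{[T_a,T_b]}$. By \eqref{eq:bracket}, the matrix of brackets of the entries of $Z$ and $Z'$ is $N(d)ZZ'$, where
\[
N:=B\cdot A'-A\cdot B'-\sum_{a,b}\theta_{ab}B_aB_b',\qquad N(0)=0.
\]
Since $[\beta(p)+M,\alpha_a]=\sum_b\theta_{ab}\beta_b$, we have $\dot A_a=\sum_b\theta_{ab}\dot B_b$, and likewise for $A_a'$. As $\theta$ is antisymmetric, all terms of $\dot N$ that contain $\theta$ cancel. What remains is
\[
\dot N=\dot B\cdot A'-A\cdot\dot B'=-YY'\,\Sigma\,(YY')^{-1}.
\]
By Duhamel's formula, $N(d)ZZ'$ is thus equal to $2i\frac{d}{dz}Z_0(d,\omega\star_z\omega')|_{z=0}$.
\end{proof}

\begin{prop}\label{prop:poisson}
The space $\A_0^\infty$ is a unital Poisson *-algebra of bounded functions that separates the points of $X^\infty$. Its bracket is $\{F_0,F_0'\}(x):=\{F_0^m,F_0'^m\}(x^m)$, for any sufficiently fine $m$.
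\end{prop}
\begin{proof}
Products were dealt with above. Conjugating all matrices (in orthonormal bases) and the measure gives a symbol $\overline F$ with $(\overline F)_0=\overline{F_0}$. The integral
\begin{equation}\label{eq:cauchy}
\{F,F'\}:=\frac1\pi\oint_{|z|=1}F\star_zF'\,\frac{dz}{z^2},
\end{equation}
performed on the measures, is again a symbol. By Lemma \ref{lem:bracket} and Cauchy's formula, $\{F,F'\}_0^m=\{F_0^m,F_0'^m\}$ for all $m\geq l$. So the bracket is well defined and takes values in $\A_0^\infty$, and it inherits the Poisson identities from $X^m$. Finally, if $\pi$ is faithful, the matrices $Z_0(d,(t\alpha,0))=\pi(e^{tdp}q)$, $t\in\R$, determine $q$ and $p$.
\end{proof}

The closure of $\A_0^\infty$ in the supremum norm is the classical C*-algebra $A_0^\infty$. An observable $F_0$ depends only on the fields along the edges of $l$. In general, however, it sees how the electric field varies along them, so it is not a function on any single $X^m$.

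\subsection{The quantum edge matrices}

Let $\hbar\in\R\setminus\{0\}$ and let $P_a:=-i\hbar\nabla_a$ on $L^2(G)$. For an edge datum $\omega$ over $\pi$, define operators on $V\otimes L^2(G)$ by
\begin{equation}\label{eq:Zh}
K:=\beta\cdot P+\frac{i\hbar}{2}\,\beta\cdot\alpha+M,\qquad Z_\hbar(d,\omega):=e^{dK}\pi(q),
\end{equation}
where $\pi(q)$ acts by multiplication. With $P_a$ read as $p_a$, the same formula gives $Z_0$.

The space $V\otimes\Trig(G)$ is an orthogonal sum of finite-dimensional subspaces invariant under $K$, and it is preserved by $\pi(q)$. Algebraic identities between unbounded operators are meant on such spaces, where all exponentials are convergent power series. The closure of $K-M$ is skew-adjoint. Hence
\begin{equation}\label{eq:Zbound}
\norm{Z_\hbar(d,\omega)}\leq e^{d\norm M},
\end{equation}
and $Z_\hbar(d,\omega)$ is strongly continuous in $\omega$ and entire in $M$.

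Put $J_a:=P_a+i\hbar\alpha_a$. We will use that
\begin{equation}\label{eq:J}
\pi(q)P_a\pi(q)^{-1}=J_a,\qquad [J_a,K]=0 .
\end{equation}
The first identity is the Leibniz rule. For the second, $[P_a,P_b]=i\hbar\sum_cf_{abc}P_c$ gives
\[
[J_a,\beta\cdot P]=i\hbar\sum_{b,c}f_{abc}(\beta_bP_c+\beta_cP_b)=0,
\]
and the other terms of $K$ commute with both $P_a$ and $\alpha_a$.

\begin{lem}\label{lem:sub}
Define $u:L^2(G)\to L^2(G^2)$ by $u\psi(q_1,q_2):=\psi(q_1q_2)$. Then
\[
Z_\hbar^{(1)}(d_1,\omega)\,Z_\hbar^{(2)}(d_2,\omega)\,u=u\,Z_\hbar(d_1+d_2,\omega),
\]
and $(P^{(i)}\cdot P^{(i)})\,u=u\,(P\cdot P)$ for $i=1,2$.
\end{lem}
\begin{proof}
We have $P^{(1)}_au=uP_a$ and $P^{(2)}_au=\sum_b\ip{\Ad_{q_1}T_a}{T_b}\,uP_b$. This gives the second claim, because $\Ad_{q_1}$ is orthogonal. By equivariance it also gives
\[
K^{(1)}u=uK,\qquad K^{(2)}\pi(q_1)^{-1}u=\pi(q_1)^{-1}uK,
\]
and these relations pass to the exponentials. Since $\pi(q_2)u=\pi(q_1)^{-1}u\,\pi(q)$, we find
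\[
e^{d_1K^{(1)}}\pi(q_1)e^{d_2K^{(2)}}\pi(q_2)u=e^{d_1K^{(1)}}u\,e^{d_2K}\pi(q)=u\,e^{(d_1+d_2)K}\pi(q).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:product}
On $V\otimes V'\otimes L^2(G)$ we have $Z_\hbar(d,\omega)Z_\hbar(d,\omega')=Z_\hbar(d,\omega\star_\hbar\omega')$.
\end{lem}
\begin{proof}
By \eqref{eq:J}, the operator $K'':=\pi(q)K'\pi(q)^{-1}=\beta'\cdot J+\frac{i\hbar}2\beta'\cdot\alpha'+M'$ commutes with $K$. The left-hand side therefore equals $e^{d(K+K'')}\pi(q)\pi'(q)$. Now
\begin{align*}
K+K''&=(\beta+\beta')\cdot P+M+M'+\tfrac{i\hbar}{2}\big(\beta\cdot\alpha+\beta'\cdot\alpha'+2\,\alpha\cdot\beta'\big)\\
&=(\beta+\beta')\cdot P+\tfrac{i\hbar}{2}(\beta+\beta')\cdot(\alpha+\alpha')+M+M'+\tfrac{i\hbar}2\Sigma,
\end{align*}
which is the operator \eqref{eq:Zh} for the datum $\omega\star_\hbar\omega'$.
\end{proof}

\subsection{The continuum quantum system}

Let $\mH^m:=L^2(G^m)$ and $u^{ml}:=\gamma_{lm}^*:\mH^l\to\mH^m$. The direct limit of these isometries is the Hilbert space $\mH^\infty$ of \cite{AL,vN}, with embeddings $u^m:\mH^m\to\mH^\infty$.

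For a symbol $F$ on $l$ and $m\geq l$, define $Z_\hbar^m(\omega)$ and $F_\hbar^m\in\mB(\mH^m)$ by \eqref{eq:Fm}, with $Z_\hbar$ in place of $Z_0$. The trace is now a partial trace and the integral is taken in the strong sense. By \eqref{eq:Zbound} we have $\norm{F_\hbar^m}\leq b(F)$. Adding an edge replaces $F_\hbar^m$ by $F_\hbar^m\otimes1$. Together with Lemma \ref{lem:sub}, this shows that $F_\hbar^{m'}u^{m'm}=u^{m'm}F_\hbar^m$ for $m'\geq m$. Thus there is a unique $F_\hbar\in\mB(\mH^\infty)$ with $F_\hbar u^m=u^mF_\hbar^m$ for all $m\geq l$. It does not change when $F$ is rewritten on a finer lattice. For every $\hbar\in\R$, zero included, we have
\begin{equation}\label{eq:norm}
\norm{F_\hbar}=\sup_{m\geq l}\norm{F_\hbar^m}\leq b(F).
\end{equation}

\begin{prop}\label{prop:algebra}
We have $F_\hbar F'_\hbar=(F\star_\hbar F')_\hbar$. In particular,
\[
\A_\hbar^\infty:=\{F_\hbar:\ F\text{ is a symbol on some lattice}\}
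\]
is an algebra.
\end{prop}
\begin{proof}
The entries of matrices belonging to different edges of $m$ commute. We can therefore regroup $Z_\hbar^m(\omega)Z_\hbar^m(\omega')$ edge by edge and apply Lemma \ref{lem:product}. Taking traces and integrating gives the claim.
\end{proof}

Let $A_\hbar^\infty$ be the norm closure of $\A_\hbar^\infty$. It is a C*-algebra by Proposition \ref{prop:star} below.

\begin{exam}\label{ex:abelian}
Let $G=\T^n=\R^n/\Z^n$. On an edge $e$, take $\pi(q)=e^{2\pi i\ip kq}$ with $k\in\Z^n$, $\beta(p)=i\ip\xi p/d_e$ and $M=0$. Then $Z_0(d_e,\omega)=e^{2\pi i\ip kq}e^{i\ip\xi p}$. Under subdivision, $q$ is replaced by the sum of the $q_{e_j}$ and $p$ by the length-weighted average of the $p_{e_j}$, which is the connecting map of \cite{vN}. On $\psi_a(q):=e^{2\pi i\ip aq}$ we find
\[
Z_\hbar(d_e,\omega)\psi_a=e^{2\pi i\hbar\ip{\xi}{a+k/2}}\psi_{a+k},
\]
which is the quantization rule of \cite{vN}. The classical algebra of that paper is spanned by integrals over $\xi$ of products of these functions, against certain compactly supported measures. It therefore embeds isometrically into $\A_0^\infty$ as a Poisson algebra, and $F_0\mapsto F_\hbar$ restricts to the map considered there. This subalgebra is closed under $\star_\hbar$, which merely translates the momentum factors before multiplying them.
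\end{exam}

\subsection{Time evolution}

The electric Hamiltonian on a lattice $m$ is $\frac12\sum_{e\in m}d_e|p_e|^2$, and its flow is
\[
(q_e,p_e)\mapsto(e^{td_ep_e}q_e,\,p_e).
\]
This flow is compatible with \eqref{eq:momenta} and with added edges, so it defines a flow $\varphi_t$ on $X^\infty$. By Lemma \ref{lem:sub}, the operators $\frac12\sum_{e\in m}d_eP^{(e)}\cdot P^{(e)}$ are intertwined by the $u^{m'm}$, and they define a self-adjoint operator $H$ on $\mH^\infty$. Let $\tau_tF$ be the symbol obtained from $F$ by the substitution $\beta\mapsto\beta+t\alpha$ on every edge.

\begin{thm}\label{thm:time}
For every symbol $F$, all $t\in\R$ and all $\hbar\neq0$,
\[
F_0\circ\varphi_t=(\tau_tF)_0,\qquad e^{itH/\hbar}F_\hbar e^{-itH/\hbar}=(\tau_tF)_\hbar .
\]
Moreover, for every lattice $l$ and every real $w\in C(G^l)$, acting by multiplication, $A_\hbar^\infty$ is invariant under conjugation by $e^{it(H+w)/\hbar}$.
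\end{thm}
\begin{proof}
For the two formulas it suffices to consider one edge matrix. The first holds because $\alpha(p)$ commutes with $\beta(p)+M$. For the second, $P\cdot P$ commutes with $K$ and with $J_a$. By \eqref{eq:J}, conjugating $e^{dK}\pi(q)$ gives
\[
e^{dK}\exp\Big(\frac{itd}{2\hbar}(P\cdot P-J\cdot J)\Big)\pi(q)=e^{dK}\exp\Big(td\big(\alpha\cdot P+\tfrac{i\hbar}2\alpha\cdot\alpha\big)\Big)\pi(q).
\]
The two exponents commute, again by \eqref{eq:J}, so this is $Z_\hbar(d,(\beta+t\alpha,M))$.

For the last claim it is enough to show that $A_\hbar^\infty$ contains the unitary
\[
e^{it(H+w)/\hbar}e^{-itH/\hbar}=\sum_{k\geq0}\Big(\frac{it}{\hbar}\Big)^k\int_{0\leq s_1\leq\dots\leq s_k\leq1}w(ts_1)\cdots w(ts_k)\,ds,
\]
where $w(t):=e^{itH/\hbar}we^{-itH/\hbar}$. The series converges in norm and depends norm continuously on $w$, so we may assume $w\in\Trig(G^l)$. Then $w=\tr(CZ_\hbar^l(0))$ for suitable $\pi$ and $C$. By the second formula and Proposition \ref{prop:algebra}, the $k$-th integrand is given by the operator $C^{\otimes k}$ and an edge datum depending continuously on $s$. Its integral therefore comes from a symbol.
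\end{proof}

In particular, $w$ may be the magnetic term of the Kogut--Susskind Hamiltonian of any finite lattice.

\section{Strict deformation quantization}\label{sec:sdq}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group. For every $\hbar\in\R$, the rule $\Q(F_0):=F_\hbar$ gives a well-defined, injective, *-preserving linear map $\Q:\A_0^\infty\to A_\hbar^\infty$, whose image is the dense subalgebra $\A_\hbar^\infty$. For all $f,g\in\A_0^\infty$ there is a constant $c$ such that, for all $\hbar,\hbar'\in\R$ (with $\hbar\neq0$ in the second line),
\begin{align*}
\norm{\Q(f)\Q(g)-\Q(fg)}&\leq c\,|\hbar| &&\text{(von Neumann's condition)},\\
\norm{(-i\hbar)^{-1}[\Q(f),\Q(g)]-\Q(\{f,g\})}&\leq c\,\hbar^2&&\text{(Dirac's condition)},\\
\big|\norm{\Q(f)}-\norm{Q^\infty_{\hbar'}(f)}\big|&\leq c\,|\hbar-\hbar'|&&\text{(Rieffel's condition)}.
\end{align*}
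In particular, the maps $\Q$ form a strict deformation quantization.
\end{thm}

By Example \ref{ex:abelian}, this contains \cite[Theorem 3.1]{vN}. The proof is divided over Propositions \ref{prop:injective}--\ref{prop:rieffel}. Their common basis is the comparison inequality of Proposition \ref{prop:comparison}, which we prove first.

For an edge datum $\omega=(\beta,M)$ and $t\in\R$, put
\[
\Lambda:=\tfrac12(\alpha\cdot\alpha+\beta\cdot\beta)\leq0,\qquad\Gamma_t\omega:=(\beta,M+t\Lambda).
\]
Applying this on every edge gives an operation $\Gamma_t$ on symbols, which plays the role of the heat flow on phase space. It satisfies $\Gamma_s\Gamma_t=\Gamma_{s+t}$, and it commutes with conjugation and with rewriting on a finer lattice. Since $\Lambda\leq0$, we have
\begin{equation}\label{eq:dissipative}
\norm{Z_\hbar(d,\Gamma_t\omega)}\leq e^{d\norm M}\qquad(t\geq0).
\end{equation}

We also fix a real radial function $\kappa\in C_c^\infty(\g)$ with $\norm\kappa_2=1$. After a unitary dilation of $\kappa$, there is a number $\sigma>0$ such that
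\begin{equation}\label{eq:kappa}
\int v_a\kappa^2\,dv=0,\qquad\int v_av_b\kappa^2\,dv=\int\partial_a\kappa\,\partial_b\kappa\,dv=\sigma\delta_{ab}.
\end{equation}

\subsection{Changing Planck's constant on one edge}\label{sec:oneedge}

Fix real numbers $\hbar\neq\hbar'$, one of which may vanish, and put $\nu:=\hbar-\hbar'$. Let $\mB_\hbar:=\mB(L^2(G))$ if $\hbar\neq0$, and $\mB_0:=C_b(T^*G)$. We construct a completely positive map from $\mB_\hbar$ to a system with Planck constant $\hbar'$.

\paragraph{The target}
If $\hbar'\neq0$, let $\mE:=L^2(G)$, with position variable $q'$ and momenta $P_a':=-i\hbar'\nabla_a$. If $\hbar'=0$, let $\mE:=\C$ and let $(q',P')$ be a point of $T^*G$, at which edge matrices are to be evaluated. All constants below are independent of this point. In both cases put
\[
S:=(1+P'\cdot P')^{1/2},\qquad\mU(v):=e^{iv\cdot P'}\quad(v\in\g).
\]
For $\hbar'\neq0$ we have $\mU(v)\psi(y)=\psi(e^{\hbar'v}y)$, and $S^k$ defines the Sobolev norm of order $k$. The following facts therefore hold in both cases. First,
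\begin{equation}\label{eq:covariance}
\mU(v)^*\pi(q')\,\mU(v)=e^{-\hbar'\alpha(v)}\pi(q').
\end{equation}
Second, $\mU^*\partial_b\,\mU$ is a linear combination of the $P_a'$ with coefficients smooth in $v$, and it equals $iP_b'$ at $v=0$. Third, for $k\leq3$ and smooth $\psi\in V\otimes\mE$,
\begin{equation}\label{eq:sobolev}
\norm{P'_{a_1}\cdots P'_{a_k}\pi(q')\psi}\leq c\norm{S^3\psi}.
\end{equation}

\paragraph{The auxiliary system}
If $\hbar\neq0$, let $\mK:=L^2(G)$, with variable $r$ and momenta $\tilde P_a:=-i\hbar\nabla_a$. Near the identity we use the coordinate $v\in\g$ given by $r=e^{\hbar v}$. If $\hbar=0$, let $\mK:=L^2(\g)$, with variable $v$, and put $\tilde P_a:=-i\partial_{v_a}$ and $r:=1$. In both cases, the measure of $\mK$ near $v=0$ is $j(v)\,dv$ with $j$ smooth and positive. Moreover, $i\tilde P_a$ is a real vector field that is divergence-free for this measure and equals $\partial_{v_a}$ at $v=0$.

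Define a unital *-homomorphism $\varrho:\mB_\hbar\to\mB(\mK\otimes\mE)$ as follows. If $\hbar=0$, put $\varrho(f):=f(q',\tilde P)$, using the joint functional calculus. If $\hbar\neq0$, put $\varrho(O):=\mathcal R(O\otimes1)\mathcal R^*$, where $\mathcal R$ is the unitary that translates $r$ on the right by $q'$. Explicitly, $\mathcal R\Psi(r,q')=\Psi(rq',q')$. This unitary commutes with $\tilde P_a$ and turns multiplication by $g(r)$ into multiplication by $g(rq')$. Applying $\varrho$ entrywise, we get in both cases
\begin{equation}\label{eq:rhoZ}
\varrho(Z_\hbar(d,\omega))=e^{d\tilde K}\pi(r)\pi(q'),\qquad\tilde K:=\beta\cdot\tilde P+\tfrac{i\hbar}2\beta\cdot\alpha+M .
\end{equation}

For small $d>0$, put
\[
\epsilon:=\sqrt{d/|\nu|},\qquad\chi(v):=\epsilon^{-n/2}\kappa(v/\epsilon)\,j(v)^{-1/2}.
\]
Then $\chi$ is a unit vector of $\mK$, and $(W_d\psi)(v):=\chi(v)\,\mU(v)\psi$ defines an isometry $W_d:\mE\to\mK\otimes\mE$. The map we are after is
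\[
\Phi_d:\mB_\hbar\to\mB(\mE),\qquad\Phi_d(O):=W_d^*\varrho(O)W_d .
\]
It is unital and completely positive.

\begin{lem}\label{lem:oneedge}
Let $s:=\sigma|\nu|$, and let $\omega$ range over a compact subset of $\Omega(\pi)$. There is a constant $c$ such that, for all small $d$,
\[
\norm{\big(\Phi_d(Z_\hbar(d,\omega))-Z_{\hbar'}(d,\Gamma_s\omega)\big)S^{-3}}\leq c\,d^{3/2}
\]
as operators on $V\otimes\mE$.
\end{lem}
\begin{proof}
Let $\psi\in V\otimes\mE$ be smooth and put $\phi:=\pi(q')\psi$. We write $O(\epsilon^k)$ for a vector of norm at most $c\,\epsilon^k\norm{S^3\psi}$, and $\int$ for the integral with respect to $j(v)\,dv$. Recall that $d=|\nu|\epsilon^2$. By \eqref{eq:covariance},
\[
\pi(r)\pi(q')W_d\psi=\chi\Theta,\qquad\text{where}\quad\Theta(v):=\mU(v)\,\Xi(v),\quad\Xi(v):=e^{\nu\alpha(v)}\phi .
\]
By \eqref{eq:sobolev} and the description of $\mU^*\partial_b\,\mU$, the derivatives of order at most three of $\Theta$ and $\Xi$ are $O(1)$ near $v=0$. The same is true of the first derivatives of $\mU^*\tilde P_a\Theta$. The support of $\chi$ lies within a distance $c\epsilon$ of $0$, and $\Vert\tilde P_{a_1}\cdots\tilde P_{a_k}\chi\Vert\leq c\,\epsilon^{-k}$ for $k\leq3$.

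The function $\chi\Theta$ is smooth and compactly supported, so it lies in the domain of $\tilde K^3$, and $\tilde K^3(\chi\Theta)=O(\epsilon^{-3})$. We have $\Vert e^{t\tilde K}\Vert\leq e^{t\norm M}$ for $t\geq0$. Hence \eqref{eq:rhoZ} and Taylor's formula give
\begin{equation}\label{eq:taylor}
\Phi_d(Z_\hbar(d,\omega))\psi=W_d^*\big(1+d\tilde K+\tfrac12d^2\tilde K^2\big)(\chi\Theta)+O(\epsilon^3).
\end{equation}
We evaluate the three terms with the help of $W_d^*\Psi=\int\chi\,\mU^*\Psi$.

For the first term, we expand $\Xi$ to second order and use \eqref{eq:kappa}:
\begin{equation}\label{eq:order0}
W_d^*(\chi\Theta)=\int\chi^2\,\Xi=\phi+\tfrac12\nu^2\sigma\epsilon^2\,\alpha\cdot\alpha\,\phi+O(\epsilon^3)=\phi+\tfrac12sd\,\alpha\cdot\alpha\,\phi+O(\epsilon^3).
\end{equation}

For the second term, the Leibniz rule and an integration by parts give
\[
W_d^*\tilde P_a(\chi\Theta)=\int\chi^2\,\mU^*\tilde P_a\Theta+\frac12\int\tilde P_a(\chi^2)\,\Xi=\int\chi^2\Big(\mU^*\tilde P_a\Theta-\tfrac12\tilde P_a\Xi\Big).
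\]
Up to $O(\epsilon)$, this is the value of the last bracket at $v=0$. There we have $\tilde P_a\Theta=(P_a'-i\nu\alpha_a)\phi$ and $\tilde P_a\Xi=-i\nu\alpha_a\phi$, so the value is $(P_a'-\frac{i\nu}2\alpha_a)\phi$. Since $\hbar-\nu=\hbar'$, we conclude that
\begin{equation}\label{eq:order1}
W_d^*\tilde K(\chi\Theta)=K'\phi+O(\epsilon),\qquad K':=\beta\cdot P'+\tfrac{i\hbar'}2\beta\cdot\alpha+M .
\end{equation}

In the third term, the leading contribution arises when both derivatives fall on $\chi$:
\[
\tilde K^2(\chi\Theta)=\sum_{a,b}\beta_a\beta_b(\tilde P_a\tilde P_b\chi)\Theta+O(\epsilon^{-1}).
\]
On the support of $\chi$ we have $\mU^*\Theta=\phi+O(\epsilon)$. By \eqref{eq:kappa}, the number $\int\chi\tilde P_a\tilde P_b\chi=\ip{\tilde P_a\chi}{\tilde P_b\chi}$ differs from $\sigma\epsilon^{-2}\delta_{ab}$ by at most $c\,\epsilon^{-1}$. Therefore
\begin{equation}\label{eq:order2}
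\tfrac12d^2\,W_d^*\tilde K^2(\chi\Theta)=\tfrac12sd\,\beta\cdot\beta\,\phi+O(\epsilon^3).
\end{equation}

Inserting \eqref{eq:order0}--\eqref{eq:order2} into \eqref{eq:taylor} yields
\[
\Phi_d(Z_\hbar(d,\omega))\psi=\big(1+d(K'+s\Lambda)\big)\phi+O(\epsilon^3).
\]
On the other hand, by \eqref{eq:sobolev} and Taylor's formula,
\[
Z_{\hbar'}(d,\Gamma_s\omega)\psi=e^{d(K'+s\Lambda)}\phi=\big(1+d(K'+s\Lambda)\big)\phi+O(\epsilon^4).
\]
The vectors $S^3\psi$ are dense, so the lemma follows.
\end{proof}

\subsection{Changing Planck's constant in the continuum}

The error in Lemma \ref{lem:oneedge} is of higher order than the length of the edge. It therefore disappears when the lattice is refined.

Keep $\hbar\neq\hbar'$ and $s=\sigma|\hbar-\hbar'|$. Let $m$ be a lattice whose edges are short enough for \S\ref{sec:oneedge} to apply, and choose a target $\mE$ for each edge. Define $\varrho_m$ on $\mB(\mH^m)$, or on $C_b(X^m)$ if $\hbar=0$, by the formulas for $\varrho$ with $G^m$ in place of $G$. Put
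\[
W_m:=\bigotimes_{e\in m}W_{d_e},\qquad\Phi_m(O):=W_m^*\varrho_m(O)W_m .
\]
The map $\Phi_m$ is contractive and *-preserving, and it sends $\bigotimes_eO_e$ to $\bigotimes_e\Phi_{d_e}(O_e)$. It commutes with the integral in \eqref{eq:Fm} by Fubini's theorem, because $\varrho_m$ is either unitarily equivalent to an ampliation or given by a spectral measure.

\begin{prop}\label{prop:comparison}
Let $F$ be a symbol on $l$, and let $m=l^R$ with $R\to\infty$.
\begin{enumerate}
\item[(a)] If $\hbar'\neq0$ and $\psi\in\Trig(G^l)$, then
\[
\norm{\Phi_m(F_\hbar^m)\,u^{ml}\psi-u^{ml}(\Gamma_sF)^l_{\hbar'}\psi}\to0 .
\]
\item[(b)] If $\hbar'=0$, if $x\in X^\infty$ lives on $l$, and if the targets are the components of $x^m$, then $\Phi_m(F_\hbar^m)\to(\Gamma_sF)_0(x)$.
\end{enumerate}
Consequently, for every symbol $F$ and all $\hbar,\hbar'\in\R$,
\begin{equation}\label{eq:comparison}
\norm{(\Gamma_{\sigma|\hbar-\hbar'|}F)_{\hbar'}}\leq\norm{F_\hbar}.
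\end{equation}
\end{prop}
\begin{proof}
Let $\psi^m:=u^{ml}\psi$ in case (a), and $\psi^m:=1$ in case (b). Number the edges of $m$ from $1$ to $N=R|l|$, so that the pieces of each edge of $l$ occur in their natural order. Let $S_i$ be the operator $S$ of the $i$-th edge. Then $\norm{S_i^3\psi^m}$ is bounded uniformly in $i$ and $R$. In case (a) this follows from the last statement of Lemma \ref{lem:sub}, and in case (b) from the fact that \eqref{eq:momenta} preserves $|p|$.

Fix $\omega$ in the support of $\mu$, and let $\omega_i$ be the datum of the edge of $l$ that contains the $i$-th edge. Consider the operators
\[
Y_i:=\Phi_{d_i}(Z_\hbar(d_i,\omega_i)),\qquad Y_i':=Z_{\hbar'}(d_i,\Gamma_s\omega_i),
\]
acting on $V$ and on the $i$-th target. Then $\Phi_m(Z_\hbar^m(\omega))=Y_1\cdots Y_N$ and $Z^m_{\hbar'}(\Gamma_s\omega)=Y_1'\cdots Y_N'$. Both $Y_i$ and $Y_i'$ have norm at most $e^{d_i\norm{M_i}}$, by complete contractivity of $\Phi_{d_i}$ and by \eqref{eq:dissipative}. The operator $S_i$ commutes with $Y'_k$ for $k\neq i$. So for a unit vector $\zeta\in V$,
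\begin{multline*}
(Y_1\cdots Y_N-Y_1'\cdots Y_N')(\zeta\otimes\psi^m)\\
=\sum_{i=1}^NY_1\cdots Y_{i-1}\,\big[(Y_i-Y_i')S_i^{-3}\big]\,Y_{i+1}'\cdots Y_N'\,(\zeta\otimes S_i^3\psi^m).
\end{multline*}
By Lemma \ref{lem:oneedge}, the norm of this vector is at most
\[
c\,e^{\sum_{e\in l}d_e\norm{M_e}}\sum_{i=1}^Nd_i^{3/2}\leq c'R^{-1/2},
\]
uniformly in $\omega$. Taking the trace against $C$ and integrating, we obtain
\[
\norm{\big(\Phi_m(F_\hbar^m)-(\Gamma_sF)^m_{\hbar'}\big)\psi^m}\to0 .
\]
This proves (a) and (b), by Lemma \ref{lem:sub} and \eqref{eq:classical-sub} respectively.

Since $\norm{\Phi_m(F_\hbar^m)}\leq\norm{F_\hbar}$, it follows that $\norm{(\Gamma_sF)^l_{\hbar'}}\leq\norm{F_\hbar}$. We may rewrite $F$ on any finer lattice, so \eqref{eq:norm} gives \eqref{eq:comparison}. For $\hbar=\hbar'$ that inequality is trivial.
\end{proof}

\subsection{The conditions of strict deformation quantization}

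\begin{prop}\label{prop:injective}
If $F_\hbar=0$ for one $\hbar\in\R$, then $F_{\hbar'}=0$ for all $\hbar'\in\R$. Hence $\Q$ is well defined, linear and injective.
\end{prop}
\begin{proof}
Let $t>0$ and put $\hbar'':=\hbar+t/(2\sigma)$. Two applications of \eqref{eq:comparison} give
\[
\norm{(\Gamma_tF)_\hbar}\leq\norm{(\Gamma_{t/2}F)_{\hbar''}}\leq\norm{F_\hbar}=0 .
\]
For each $m$, the map $t\mapsto(\Gamma_tF)^m_\hbar$ extends to an entire function, because the edge matrices are entire in $M$. Hence $(\Gamma_tF)_\hbar=0$ for negative $t$ as well. With $s=\sigma|\hbar-\hbar'|$ we conclude that
\[
\norm{F_{\hbar'}}=\norm{(\Gamma_s\Gamma_{-s}F)_{\hbar'}}\leq\norm{(\Gamma_{-s}F)_\hbar}=0 .
\]
Now apply this to differences of symbols, with $\hbar=0$ or $\hbar'=0$.
\end{proof}

\begin{prop}\label{prop:star}
We have $(\overline F)_\hbar=(F_\hbar)^*$ for every symbol $F$ and every $\hbar\in\R$.
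\end{prop}
\begin{proof}
Let $\hbar\neq0$ and $s=\sigma|\hbar|$. Apply Proposition \ref{prop:comparison}(a) to $\Gamma_{-s}F$, passing from Planck constant $0$ to Planck constant $\hbar$. For $\psi,\psi'\in\Trig(G^l)$ and $m=l^R$ it gives
\[
\ip{\psi'}{F_\hbar^l\psi}=\lim_{R\to\infty}\ip{u^{ml}\psi'}{\Phi_m\big((\Gamma_{-s}F)_0^m\big)u^{ml}\psi}.
\]
Replacing $F$ by $\overline F$ conjugates the function $(\Gamma_{-s}F)_0^m$, and $\Phi_m$ is *-preserving. Hence $(\overline F)_\hbar^l=(F_\hbar^l)^*$. The same holds on every finer lattice, and therefore on $\mH^\infty$.
\end{proof}

\begin{prop}\label{prop:dirac}
\emph{(von Neumann's and Dirac's conditions)} The first two estimates of Theorem \ref{thm:main} hold.
\end{prop}
\begin{proof}
Write $f=F_0$ and $g=F_0'$ with $F,F'$ on the same lattice, and fix $\hbar\neq0$. Put $h(z):=(F\star_zF')_\hbar$. By \eqref{eq:norm}, $h$ is bounded on compact sets, with bounds that do not depend on $\hbar$. Its matrix elements between vectors of $\bigcup_mu^m\mH^m$ are entire, so $h$ is entire in norm. We have
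\begin{align*}
h(0)&=\Q(fg),&2i\,h'(0)&=\Q(\{f,g\}),\\
h(\hbar)&=\Q(f)\Q(g),&h(-\hbar)&=\Q(g)\Q(f).
\end{align*}
The second equality follows from \eqref{eq:cauchy}. The last two follow from Proposition \ref{prop:algebra}, once we note that interchanging the two data in \eqref{eq:star} changes the sign of $\Sigma$. For $|\hbar|\leq1$, Cauchy's estimates on the disc $|z|\leq2$ give
\[
\norm{h(\hbar)-h(0)}\leq c|\hbar|,\qquad\norm{h(\hbar)-h(-\hbar)-2\hbar h'(0)}\leq c|\hbar|^3,
\]
with $c$ independent of $\hbar$. These are the required inequalities. For $|\hbar|\geq1$ they follow from \eqref{eq:norm}.
\end{proof}

\begin{prop}\label{prop:rieffel}
\emph{(Rieffel's condition)} For a symbol $F$ on $l$ and all $\hbar,\hbar'\in\R$,
\[
\big|\norm{F_\hbar}-\norm{F_{\hbar'}}\big|\leq\sigma L(F)\,|\hbar-\hbar'|,
\]
where
\[
L(F):=\norm C_1\int e^{\sum_{e\in l}d_e\norm{M_e}}\sum_{e\in l}d_e\norm{\Lambda_e}\,d|\mu|(\omega).
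\]
\end{prop}
\begin{proof}
For $s\geq0$, Duhamel's formula and \eqref{eq:dissipative} give
\[
\norm{Z_{\hbar'}(d,\Gamma_s\omega)-Z_{\hbar'}(d,\omega)}\leq sd\norm\Lambda e^{d\norm M}.
\]
Telescoping over the edges of $m\geq l$, we find $\norm{(\Gamma_sF)^m_{\hbar'}-F^m_{\hbar'}}\leq sL(F)$ for every $m$. With $s=\sigma|\hbar-\hbar'|$, inequality \eqref{eq:comparison} now yields
\[
\norm{F_{\hbar'}}\leq\norm{(\Gamma_sF)_{\hbar'}}+sL(F)\leq\norm{F_\hbar}+sL(F).
\]
The roles of $\hbar$ and $\hbar'$ can be interchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\Q$ is well defined and injective by Proposition \ref{prop:injective}, and it is *-preserving by Proposition \ref{prop:star}. Its image is an algebra by Proposition \ref{prop:algebra}. The three estimates are Propositions \ref{prop:dirac} and \ref{prop:rieffel}.
\end{proof}

\begin{rema}
The Lipschitz estimate cannot be improved, as the familiar example of Harper's operator shows. Take $G=\T$ and $f=4+2\cos2\pi q+2\cos p$ on one edge, so that $\norm f=8$. Then $\Q(f)=4+U_1+U_1^*+U_2+U_2^*\geq0$, with unitaries satisfying $U_2U_1=e^{2\pi i\hbar}U_1U_2$. For a unit vector $\psi$, put
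\[
\eta:=8-\ip\psi{\Q(f)\psi}=\norm{(U_1-1)\psi}^2+\norm{(U_2-1)\psi}^2 .
\]
Then
\[
|e^{2\pi i\hbar}-1|\,(1-2\sqrt\eta)\leq|\ip\psi{[U_1-1,U_2-1]\psi}|\leq2\eta .
\]
Hence $\norm{\Q(f)}\leq8-\min(\frac1{16},\frac12|\sin\pi\hbar|)$, and the norm is not differentiable at $\hbar=0$.
\end{rema}

\section{Reduction}\label{sec:reduction}

The gauge group $\mG$ consists of all maps $g:\R^D\to G$, $x\mapsto g_x$. It acts on $G^m$ by $q_e\mapsto g_xq_eg_y^{-1}$ for $e=(x,y)$, compatibly with the maps $\gamma_{lm}$. It therefore acts on each $X^m$ by Poisson maps, on $X^\infty$, and on $\mH^\infty$ by the unitaries $U_g\psi:=\psi\circ g^{-1}$.

\begin{prop}\label{prop:gauge}
For $f\in\A_0^\infty$ and $g\in\mG$ we have $f\circ g\in\A_0^\infty$, and $U_g^*\Q(f)U_g=\Q(f\circ g)$ for all $\hbar\neq0$.
\end{prop}
\begin{proof}
Classically as well as quantum mechanically, the transformation replaces $q_e$ by $g_xq_eg_y^{-1}$ and applies $\Ad_{g_x}$ to the momentum. An edge matrix $Z$ thus becomes $\pi(g_x)Z\pi(g_y)^{-1}$. In \eqref{eq:Fm} the factors at the subdivision points cancel. The others can be absorbed into $C$, in a way that does not depend on $\hbar$.
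\end{proof}

Let $\A_0^{\mG}\subseteq\A_0^\infty$ be the Poisson *-algebra of gauge invariant elements, which contains the Wilson loops of all the connections $A+tE$. Let $\mH^\mG\subseteq\mH^\infty$ be the space of gauge invariant vectors. Finally, let $X_{\mathrm{Gauss}}\subseteq X^\infty$ be the set of points $(q,p)$ such that $p$ annihilates the directions tangent to the gauge orbit of $q$. Explicitly, on any lattice on which the point lives,
\[
\sum_{e=(x,y)}p_e=\sum_{e=(y,x)}\Ad_{q_e}^{-1}p_e\qquad\text{for every vertex }x .
\]

\begin{thm}\label{thm:reduction}
Let $D\geq2$. For $f\in\A_0^\mG$ and $\hbar\neq0$,
\[
\norm{f|_{X_{\mathrm{Gauss}}}}=\norm f,\qquad\norm{\Q(f)|_{\mH^\mG}}=\norm{\Q(f)}.
\]
The maps $f|_{X_{\mathrm{Gauss}}}\mapsto\Q(f)|_{\mH^\mG}$ form a strict deformation quantization, with the same estimates as in Theorem \ref{thm:main}.
\end{thm}
\begin{proof}
By Proposition \ref{prop:gauge} and injectivity, $\Q(\A_0^\mG)$ consists of those elements of $\A_\hbar^\infty$ that commute with all $U_g$. It is thus a *-algebra that preserves $\mH^\mG$. So the last statement follows from Theorem \ref{thm:main} once the two equalities are proved. The idea is to let the electric flux return along a second copy of the lattice.

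Write $f=F_0$ with $F$ on $l$, and let $m\geq l$. For each $e=(x,y)\in m$ in turn, choose a point $z_e$ that lies on none of the lines spanned by the edges of $m$ or by the segments chosen earlier. Join $x$ to $y$ by the two segments from $x$ to $z_e$ and from $z_e$ to $y$. This is possible because $D\geq2$. Let $\tilde m\geq m$ be a lattice that refines all these segments. Split it as $\tilde m=m'\sqcup m''$, where $m'$ consists of the edges lying inside edges of $m$.

The parallel transport along the detour of $e$ is a product of variables from $m''$ and their inverses, and different detours use different edges. These transports define a map $\lambda':G^{m''}\to G^m$, and
\[
\lambda:=\gamma_{mm'}\times\lambda':G^{\tilde m}\to G^m\times G^m
\]
is surjective and preserves Haar measure. It is equivariant for the diagonal gauge action on $G^m\times G^m$. Note also that $F_\hbar^{\tilde m}=F_\hbar^{m'}\otimes1$, for $\hbar=0$ as well.

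Given $(q^m,p^m)\in X^m$, choose $q\in G^\infty$ with $\lambda(q^{\tilde m})=(q^m,q^m)$, and let $p$ be the pullback of $(p^m,-p^m)$ along $\lambda$. The covector $(p^m,-p^m)$ annihilates the directions tangent to the diagonal, so $(q,p)\in X_{\mathrm{Gauss}}$. Moreover, $f(q,p)=F_0^m(q^m,p^m)$. This proves the first equality.

For the second, let $O:=F_\hbar^m$, which commutes with the gauge action on $\mH^m$. Given a unit vector $\psi\in\mH^m$, let $\rho$ be the average over the gauge action of the projection onto $\psi$. This is a gauge invariant density operator. The integral kernel $\Psi\in L^2(G^m\times G^m)$ of $\rho^{1/2}$ is a unit vector, it is invariant under the diagonal action, and
\[
\norm{(O\otimes1)\Psi}^2=\tr(\rho\,O^*O)=\norm{O\psi}^2 .
\]
Hence $u^{\tilde m}(\Psi\circ\lambda)$ is a unit vector in $\mH^\mG$. The operator $F_\hbar$ maps it to $u^{\tilde m}\big(((O\otimes1)\Psi)\circ\lambda\big)$, which has norm $\norm{O\psi}$. Taking the supremum over $\psi$ and $m$ and using \eqref{eq:norm} finishes the proof.
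\end{proof}

\section{Outlook}\label{sec:outlook}

Of the three steps listed in \cite[Section 4]{vN}, the extension to non-abelian groups and the reduction for $D\geq2$ have now been carried out. We close with two problems that are not solved here.

\paragraph{Full time evolution}
As in \cite{vN}, the continuum limit of this paper is the limit over all lattices, represented on the Ashtekar--Lewandowski space. Theorem \ref{thm:time} shows that the quantum algebra is invariant under the electric Hamiltonian together with the magnetic term of any fixed finite lattice. It says nothing about the limit in which the plaquettes of that term shrink to points. Such a limit would involve a renormalization of the coupling, and presumably a different representation.

\paragraph{Reduction on a line}
The proof of Theorem \ref{thm:reduction} needs room for detours. For $D=1$, the Gauss law forces a finitely supported electric field to vanish, and the restriction maps are no longer isometric. On a circle one expects instead a comparison with the quantization of $T^*G$ modulo conjugation, along the lines of \cite{DH}.

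\end{document}
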